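\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Spc}{\mathbf{Spc}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Cons}{Cons}
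\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the homotopy-invariance of constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haine, Porta, and Teyssier on the homotopy-invariance of constructible (hyper)sheaves, in its full generality.
A single argument covers sheaves and hypersheaves.
It starts from an explicit cosheaf that computes the pullback along a projection $S\times X\to S$.
Composing a sheaf with this cosheaf shows that the pullback functor is fully faithful.
Doing the same with the sheaf of $\infty$-categories of sheaves shows that being a pullback is a local condition.
We also show that the hypothesis used to pass to stratified spaces, that strata detect equivalences of constructible sheaves, is necessary.
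\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Every covering space of a cylinder $S\times[0,1]$ is pulled back from $S$.
Higher-categorical forms of this fact were proved by Treumann for constructible stacks \cite[Theorem 3.11]{Tre}, by Lurie for sheaves of spaces \cite[Appendix A]{HA}, and by Clausen--{\O}rsnes Jansen for constructible sheaves of spaces over a Noetherian poset \cite[Proposition 3.2]{CJ}.
Volpe gives an account for locally compact Hausdorff spaces and stable coefficients \cite[Theorem 3.4]{Vol}.
The theorem of Haine--Porta--Teyssier \cite{HPT} places no condition on $S$ and allows a wide range of coefficients.
For hypersheaves, it also replaces $[0,1]$ by any weakly contractible, locally weakly contractible space.
The aim of this paper is to give a simpler proof of their theorem.

\subsection*{Statement of results}

Let $P$ be a poset, topologized so that the open sets are the upwards-closed sets.
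A \emph{$P$-stratified space} is a topological space $S$ with a continuous map to $P$; the fibers $S_a$, for $a\in P$, are its \emph{strata}.
A product $S\times X$ is stratified through $S$.
As in \cite{HPT}, call a space \emph{wclwc} if it is weakly contractible and its weakly contractible open subsets form a basis.

\begin{definition}
A contravariant functor $C$ from $P$-stratified spaces to $\infty$-categories is \emph{homotopy-invariant} if $C(S)\to C(S\times X)$ is an equivalence for all $S$ and for $X=[0,1]$.
It is \emph{strongly homotopy-invariant} if this holds for all $S$ and all wclwc spaces $X$.
\end{definition}

For a presentable $\infty$-category $\E$, let $\LC(S;\E)$ be the $\infty$-category of locally constant $\E$-valued sheaves on $S$.
Let $\Cons_P(S;\E)$ be that of \emph{constructible} sheaves, that is, sheaves whose pullback to each stratum is locally constant.
Using hypersheaves, constant hypersheaves, and hypersheaf pullbacks instead defines $\LC^{\hyp}(S;\E)$ and $\Cons_P^{\hyp}(S;\E)$.
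A poset is \emph{Noetherian} if each of its nonempty subsets has a maximal element.

\begin{theorem}[{\cite[Theorems 0.2 \& 0.4]{HPT}}]\label{thm:main}
Let $P$ be a poset and $\E$ a presentable $\infty$-category.
\begin{enumerate}
\item $\LC(-;\E)$ is homotopy-invariant and $\LC^{\hyp}(-;\E)$ is strongly homotopy-invariant.
\item For compactly generated $\E$, the functor $\Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant.
\item Suppose that $P$ is Noetherian and that $\E$ respects gluing (Definition~\ref{def:gluing}); for instance, $\E$ may be compactly generated, stable, or an $\infty$-topos.
Then $\Cons_P(-;\E)$ is homotopy-invariant and $\Cons_P^{\hyp}(-;\E)$ is strongly homotopy-invariant.
\end{enumerate}
\end{theorem}

Write $p\colon S\times X\to S$ for the projection.
The proof has three steps.
\begin{enumerate}
\item Singular simplices in the fibers of $p$ form a cosheaf $L$ on $S\times X$ with values in sheaves on $S$, and $p^*G\simeq G\circ L$.
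It follows that $p^*$ is fully faithful.
\item Now take for $G$ the sheaf of $\infty$-categories $V\mapsto\Sh(V;\E)$.
By the first step, $G\circ L$ is a \emph{subsheaf} of $W\mapsto\Sh(W;\E)$, and its global sections are the essential image of $p^*$.
So a sheaf that is locally a pullback is a pullback.
\item The universal map from a constructible sheaf to a pullback is therefore an equivalence on every stratum.
Under the hypotheses of the theorem, it is an equivalence.
\end{enumerate}

The main simplification is the second step.
It replaces the analysis of the essential image in \cite[\S2.3]{HPT}, the argument with hypercovers of both factors in \cite[\S3.3]{HPT}, and the subdivision of the interval in \cite[\S4.2]{HPT}.
The first step is carried out before hypercompletion.
It needs no hypercovers, no K\"unneth formula for $\Sh(S\times[0,1])$, and no hypercompleteness theorem for $[0,1]$, so the separate treatment of sheaves in \cite[\S4]{HPT} disappears.
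Finally, we need no lemmas saying that an adjoint of $p^*$ preserves local constancy or constructibility \cite[\S\S3.3, 3.4, 4.2, 5.2]{HPT}, because restricting along a section of $p$ suffices.

At the end of the paper we prove a converse (Proposition~\ref{prop:converse}).
It shows that $\Cons_P(-;\Spc)$ fails to be homotopy-invariant for some non-Noetherian $P$, as the introduction of \cite{HPT} expects.

\begin{remark}[sources of the ideas]
The formula for $p^*$ is, for hypersheaves, that of \cite[\S2.1]{HPT}; we obtain it from a different construction.
For $S$ a point, compare Petersen \cite{Pet}.
The plan of testing a unit map on strata is also taken from \cite{HPT}, which builds on \cite{CJ}.
The second step is a relative form of the description of locally constant sheaves as sections of a constant stack, used by Polesello--Waschkies \cite[\S1.1]{PW}; see also \cite[Theorem A.1.15]{HA} and \cite{Hoy}.
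The conservativity statements in \S\ref{subsec:detect} come from \cite[\S5.3]{HPT} and \cite[\S2]{Hai}.
We include their proofs, and no result of \cite{HPT} is used.
\end{remark}

\subsection*{Linear overview}

Section~\ref{sec:background} fixes conventions and lists the standard facts we need.
Section~\ref{sec:projection} contains the first two steps.
Section~\ref{sec:constructible} contains the third step, the proof of Theorem~\ref{thm:main}, and the converse.

\section{Sheaf-theoretic background}\label{sec:background}

In this section we set up notation that handles sheaves and hypersheaves together, and recall how both are determined by their values on a basis.

\subsection{Sheaves \& hypersheaves}

\begin{convention}\label{conv:settings}
From now on we work in either one of the following settings.
\begin{itemize}
\item[(sh)] $\Shv(T)$ is the $\infty$-topos $\Sh(T)$ of sheaves of spaces on $T$, and $X$ is a nonempty interval in $\mathbf{R}$.
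\item[(hyp)] $\Shv(T)$ is the hypercompletion $\Sh^{\hyp}(T)$, and $X$ is a wclwc space.
\end{itemize}
The words \emph{sheaf}, \emph{sheafification}, \emph{pullback}, and \emph{constant}, and the symbol $\Cons_P$, refer to the chosen setting.
In both settings, every weakly contractible open subset of $X$ is again an allowed choice of $X$.
\end{convention}

\begin{recollection}
We identify an open subset of $T$ with the (pre)sheaf it represents.
A sheaf on $T$ with values in an $\infty$-category $\mathcal{C}$ with small limits is a functor $\Shv(T)^{\op}\to\mathcal{C}$ that preserves small limits.
Restriction to open sets embeds the $\infty$-category $\Shv(T;\mathcal{C})$ of these fully faithfully into presheaves, and limits of sheaves are computed objectwise.
For presentable $\E$ this embedding has a left adjoint, sheafification, and
\[
\Shv(T;\E)\simeq\Shv(T)\otimes\E\simeq\Fun^{\lim}(\E^{\op},\Shv(T))
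\]
by \cite[Proposition 4.8.1.17]{HA}.
The pullback $f^*$ along a continuous map is the sheafified presheaf pullback, and is left adjoint to $f_*$.
Stalks detect equivalences in $\Sh^{\hyp}(T)$ \cite[Lemma A.3.9]{HA}.
\end{recollection}

\begin{recollection}[sheaves form a sheaf]\label{rec:stack}
For presentable $\E$, the assignment $V\mapsto\Shv(V;\E)$ is a sheaf of large $\infty$-categories on $T$.
Indeed, $A\mapsto\Shv(T)_{/A}$ carries colimits to limits \cite[Theorem 6.1.3.9]{HTT}.
Its transition functors preserve limits, so $A\mapsto\Fun^{\lim}(\E^{\op},\Shv(T)_{/A})$ also carries colimits to limits.
\end{recollection}

The following is our only input from algebraic topology.

\begin{recollection}[{van Kampen; \cite[Theorem 1.1]{DI}, \cite[Proposition A.3.2]{HA}}]\label{rec:vanKampen}
For an open cover $\{Y_i\}$ of a topological space $Y$, the natural map
\[
\colim_{[n]\in\Delta^{\op}}\ \coprod_{i_0,\dots,i_n}\Sing(Y_{i_0}\cap\dots\cap Y_{i_n})\longrightarrow\Sing(Y)
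\]
is an equivalence in the $\infty$-category $\Spc$ of spaces.
\end{recollection}

\subsection{Sheaves and bases}

The next lemma is well known; see \cite[Appendix A]{Aok} or \cite{DHS}.

\begin{lemma}\label{lem:basis}
Let $\mathcal{B}$ be a basis of a space $T$.
In setting \textup{(sh)}, assume that $\mathcal{B}$ is closed under binary intersections.
Then every sheaf $H$ on $T$ is right Kan extended from $\mathcal{B}$:
\[
H(W)\simeq\lim_{B\in\mathcal{B},\,B\subset W}H(B).
\]
Hence, for presentable $\E$, sheafification inverts every map of $\E$-valued presheaves that is an equivalence on $\mathcal{B}$.
\end{lemma}

\begin{proof}
Let $R$ be the colimit, in presheaves of spaces, of the $B\in\mathcal{B}$ contained in $W$.
We must show that sheafification inverts $R\to W$.
The stalk of $R$ at $t$ is the classifying space of the poset $\{B\mid t\in B\subset W\}$, which is cofiltered for $t\in W$ and empty otherwise.
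This settles (hyp).
In setting (sh), each poset $\{B\mid V\subset B\subset W\}$ is cofiltered or empty.
Its classifying space is $R(V)$, so $R$ is a covering sieve of $W$.
The last assertion follows because $\Map(A,H)\simeq\Map(A|_{\mathcal{B}},H|_{\mathcal{B}})$ for every presheaf $A$ and sheaf $H$.
\end{proof}

\section{Pullback along a projection}\label{sec:projection}

Fix a topological space $S$, a presentable $\infty$-category $\E$, and a space $X$ as in Convention~\ref{conv:settings}.
In \S\ref{subsec:formula} we compute the pullback along $p\colon S\times X\to S$.
In \S\ref{subsec:local} we use the same computation to show that its essential image is determined locally.

\begin{notation}
A sheaf on $S\times X$ is \emph{$S$-constant} if it lies in the essential image of $p^*\colon\Shv(S;\E)\to\Shv(S\times X;\E)$.
A \emph{box} is a subset $V\times U\subset S\times X$, where $V$ is open (possibly empty) and $U$ is open and weakly contractible.
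The boxes form a basis, and $S\times X$ is itself a box.
When $X$ is an interval, the intersection of two boxes is a box.
So Lemma~\ref{lem:basis} applies to the boxes in both settings.
\end{notation}

\subsection{Formula for the pullback}\label{subsec:formula}

\begin{construction}
For open subsets $W\subset S\times X$ and $V\subset S$, let $W^V$ be the largest open subset of $X$ such that $V\times W^V\subset W$.
It grows as $V$ shrinks.
Define $L(W)\in\Shv(S)$ to be the sheafification of the presheaf
\[
V\longmapsto\Sing(W^V).
\]
\end{construction}

\begin{observation}\label{obs:boxes}
The set $W^V$ is empty unless $V\subset p(W)$.
So the presheaf above has a unique map to the presheaf represented by the open set $p(W)$.
This gives a map $L(W)\to p(W)$, natural in $W$.
It is an equivalence if $W=V_0\times U$ is a box: for $V\subset V_0$ the space $W^V$ is $U$ (or $X$, if $V$ is empty), and so is weakly contractible.
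\end{observation}

\begin{proposition}\label{prop:cosheaf}
The assignment $W\mapsto L(W)$ extends to a colimit-preserving functor
\[
L\colon\Shv(S\times X)\to\Shv(S).
\]
\end{proposition}

\begin{proof}
We first prove this with $\Sh$ in place of $\Shv$, for an arbitrary space $X$.
We must show that $L$ carries the \v{C}ech nerve of an open cover $W=\bigcup_iW_i$ to a colimit diagram.
The operation $(-)^V$ preserves binary intersections.
By Recollection~\ref{rec:vanKampen}, the comparison map is therefore the sheafification of the inclusion
\[
\Sing\Big(\bigcup_iW_i^V\Big)\subset\Sing(W^V)
\]
of simplicial presheaves in the variable $V$.
Let $V$ run through the neighborhoods of a point $s$.
The open sets $\bigcup_iW_i^V$ and $W^V$ form two directed families, both with union $W_s=\{x\mid(s,x)\in W\}$.
Since simplices are compact, both simplicial presheaves have stalk $\Sing(W_s)$ at $s$.
So in each simplicial degree the inclusion induces an isomorphism of sheaves of \emph{sets}.
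As sheafification commutes with geometric realization, the comparison map is an equivalence.

We now have a colimit-preserving functor $\Sh(S\times X)\to\Sh(S)$.
Its right adjoint preserves limits, hence $n$-truncated morphisms.
The $(n+1)$-connective morphisms are those left orthogonal to the $n$-truncated ones \cite[Example 5.2.8.16 \& \S6.5.1]{HTT}, so our functor preserves them (compare \cite[Lemma A.2.6]{HA}).
It therefore preserves $\infty$-connective morphisms and descends to the hypercompletions.
\end{proof}

Thus for a sheaf $G$ on $S$, with values in any $\infty$-category with small limits, $G\circ L$ is a sheaf on $S\times X$ whose value on a box $V\times U$ is $G(V)$.

\begin{corollary}\label{cor:formula}
For $G\in\Shv(S;\E)$ and a box $V\times U$, the natural map $G(V)\to(p^*G)(V\times U)$ is an equivalence.
Consequently:
\begin{enumerate}
\item The functor $p^*\colon\Shv(S;\E)\to\Shv(S\times X;\E)$ is fully faithful.
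\item A sheaf $F$ is $S$-constant if and only if $F(V\times X)\to F(V\times U)$ is an equivalence for every box $V\times U$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $p$ is open, the presheaf pullback of $G$ is $W\mapsto G(p(W))$.
By Observation~\ref{obs:boxes}, it maps to the sheaf $G\circ L$ by a map that is an equivalence on boxes.
By Lemma~\ref{lem:basis} this map is a sheafification, which proves the first claim.
Taking $U=X$ shows that the unit $G\to p_*p^*G$ is an equivalence, whence (1).
Taking $G=p_*F$ identifies the counit $p^*p_*F\to F$, evaluated on $V\times U$, with the restriction map in (2).
Since boxes detect equivalences of sheaves, (2) follows.
\end{proof}

\subsection{Being a pullback is a local condition}\label{subsec:local}

We now compose $L$ with a sheaf of $\infty$-categories.

\begin{proposition}\label{prop:local}
Let $F\in\Shv(S\times X;\E)$.
Suppose that $S\times X$ is covered by boxes $B_i=V_i\times U_i$ such that each $F|_{B_i}$ is $V_i$-constant.
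Then $F$ is $S$-constant.
In particular, every locally constant sheaf on $S\times X$ is $S$-constant.
\end{proposition}

\begin{proof}
Let $\mathcal{G}$ and $\mathcal{H}$ be the sheaves of $\infty$-categories $\Shv(-;\E)$ on $S$ and on $S\times X$, respectively (Recollection~\ref{rec:stack}).
For a box $B$, pullback along the projection $B\to p(B)$ is a functor
\[
\theta_B\colon\mathcal{G}(L(B))\simeq\Shv(p(B);\E)\longrightarrow\Shv(B;\E)=\mathcal{H}(B).
\]
It is natural in $B$, and fully faithful by Corollary~\ref{cor:formula}(1) applied to that projection.
Both $\mathcal{G}\circ L$ and $\mathcal{H}$ are sheaves, so Lemma~\ref{lem:basis} extends these functors to a map of sheaves
\[
\theta\colon\mathcal{G}\circ L\to\mathcal{H},\qquad\theta_W=\lim_{B\subset W}\theta_B.
\]
Recall that a limit of fully faithful functors is fully faithful, and that an object lies in its essential image if and only if all of its components lie in the respective essential images.
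In particular, every $\theta_W$ is fully faithful.

By hypothesis $F|_{B_i}$ lies in the essential image of $\theta$.
Since $\theta$ commutes with restriction, so does the restriction of $F$ to each $B_{i_0}\cap\dots\cap B_{i_n}$.
By descent, $\theta_{S\times X}$ is the limit of the functors $\theta_{B_{i_0}\cap\dots\cap B_{i_n}}$, so $F$ lies in its essential image.
But $S\times X$ is a box, and $\theta_{S\times X}$ is $p^*$.

A locally constant sheaf is constant on the members of some cover by boxes, and a constant sheaf on $V\times U$ is $V$-constant.
This gives the last assertion.
\end{proof}

\begin{remark}
The cover in Proposition~\ref{prop:local} need not be the product of a cover of $S$ and a cover of $X$.
This matters, since an open cover of $S\times X$ may have no refinement of that form.
\end{remark}

\section{Homotopy-invariance for constructible (hyper)sheaves}\label{sec:constructible}

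In \S\ref{subsec:formal} we prove homotopy-invariance whenever strata detect equivalences.
In \S\ref{subsec:detect} we check this condition in the cases of Theorem~\ref{thm:main}.
The converse in \S\ref{subsec:converse} is not needed for that theorem.
We keep the notation of Section~\ref{sec:projection}.

\subsection{A criterion for homotopy-invariance}\label{subsec:formal}

\begin{notation}\label{ntn:unit}
By the formula of Corollary~\ref{cor:formula}, the functor $p^*$ preserves limits, as this can be checked on boxes.
It also preserves colimits, so it has a left adjoint $p_\sharp$ by the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT}.
Write $\eta_F\colon F\to p^*p_\sharp F$ for the unit.
Since $p^*$ is fully faithful, $\Map(\eta_F,H)$ is an equivalence for every $S$-constant sheaf $H$.
\end{notation}

\begin{theorem}\label{thm:criterion}
Let $S$ be $P$-stratified.
Suppose that a morphism in $\Cons_P(S\times X;\E)$ is an equivalence as soon as its pullback to each stratum is.
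Then
\[
p^*\colon\Cons_P(S;\E)\to\Cons_P(S\times X;\E)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Pullback along a map over $P$ preserves constructibility, and $p^*$ is fully faithful.
So it remains to show that each $F\in\Cons_P(S\times X;\E)$ is the pullback of a constructible sheaf.

Let $i\colon S_a\times X\to S\times X$ be the inclusion of a stratum, and let $H$ be an $S_a$-constant sheaf on it.
Since $(i_*H)(V\times U)=H((V\cap S_a)\times U)$, Corollary~\ref{cor:formula}(2) shows that $i_*H$ is $S$-constant.
Hence
\[
\Map(i^*\eta_F,H)\simeq\Map(\eta_F,i_*H)
\]
is an equivalence.
The target of $i^*\eta_F$ is $S_a$-constant by functoriality of pullback.
Its source is locally constant, hence $S_a$-constant by Proposition~\ref{prop:local}.
By the Yoneda lemma in the $\infty$-category of $S_a$-constant sheaves, $i^*\eta_F$ is an equivalence.

This holds for all $a\in P$.
So $p^*p_\sharp F$ is constructible, and by hypothesis $\eta_F$ is an equivalence.
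Finally, a point of $X$ gives a section $e$ of $p$, and $p_\sharp F\simeq e^*p^*p_\sharp F\simeq e^*F$ is constructible.
\end{proof}

\begin{remark}
We have also recovered \cite[Theorem 0.6]{HPT}.
Its statements on full faithfulness and the essential image are contained in Corollary~\ref{cor:formula} and Proposition~\ref{prop:local}.
It also asserts that the hypersheaf pullback has a left adjoint when $X$ is only locally weakly contractible.
In that case boxes still form a basis, and Corollary~\ref{cor:formula} for $S\times U\to S$ still gives $(p^*G)(V\times U)\simeq G(V)$.
So the argument of Notation~\ref{ntn:unit} applies.
\end{remark}

\subsection{When strata detect equivalences}\label{subsec:detect}

The space $X$ plays no role in the next two lemmas.
The terminology is that of \cite[\S5.3]{HPT}.

\begin{definition}\label{def:gluing}
A presentable $\infty$-category $\E$ \emph{respects gluing} if the following holds in both settings: for every closed embedding $i\colon Z\to T$ with open complement $j\colon O\to T$, the functors $i^*$ and $j^*$ jointly detect equivalences in $\Shv(T;\E)$.
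\end{definition}

\begin{observation}\label{obs:compact}
If $\E$ is compactly generated, with subcategory of compact objects $\E^{\omega}$, then $\Shv(T;\E)$ is the $\infty$-category of left exact functors $(\E^{\omega})^{\op}\to\Shv(T)$.
Pullback and pushforward of sheaves of spaces are both left exact, so the adjunction $f^*\dashv f_*$ with coefficients in $\E$ is given by postcomposition.
Hence a family of pullback functors that detects equivalences of sheaves of spaces also detects equivalences of $\E$-valued sheaves.
\end{observation}

\begin{lemma}\label{lem:gluing}
A presentable $\infty$-category that is stable, an $\infty$-topos, or compactly generated respects gluing.
\end{lemma}

\begin{proof}
For any $\E$, the functor $i_*$ identifies $\Shv(Z;\E)$ with the full subcategory of those $F$ for which $j^*F$ is terminal.
For sheaves of spaces in setting (sh), this is \cite[Corollary 7.3.2.10]{HTT}.
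It follows that $i_*$ preserves stalkwise equivalences.
As it also preserves hypercomplete objects, it commutes with hypercompletion, and this gives the claim in setting (hyp).
Since $i_*$ and $j^*$ preserve limits, applying $\Fun^{\lim}(\E^{\op},-)$ gives the claim for all $\E$.

If $\E$ is stable and $i^*\varphi$ and $j^*\varphi$ are equivalences, then the cofiber $K$ of $\varphi$ satisfies $j^*K\simeq0$, so $K\simeq i_*i^*K\simeq0$.

If $\E$ is an $\infty$-topos, then $\Shv(T;\E)$ is the product of the $\infty$-topoi $\Shv(T)$ and $\E$ \cite[Example 4.8.1.19]{HA}.
By basechange, $\Shv(O;\E)$ is an open subtopos of it, and the first paragraph says that $\Shv(Z;\E)$ is the closed complement.
An open subtopos and its closed complement jointly detect equivalences \cite[Lemma A.5.11]{HA}.

The compactly generated case follows from the case $\E=\Spc$ and Observation~\ref{obs:compact}.
\end{proof}

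\begin{lemma}\label{lem:strata}
Let $\sigma\colon T\to P$ be a stratified space.
The pullbacks to the strata jointly detect equivalences in $\Shv(T;\E)$ in each of the following cases:
\begin{enumerate}
\item We are in setting \textup{(hyp)} and $\E$ is compactly generated.
\item $P$ is Noetherian and $\E$ respects gluing.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), stalks already detect equivalences, by Observation~\ref{obs:compact}.
In case (2), let $\varphi$ be an equivalence on each stratum.
Being an equivalence is a local condition, so there is a largest open $Q\subset P$ such that $\varphi$ is an equivalence on $\sigma^{-1}(Q)$.
Suppose that $Q\neq P$, and let $a$ be maximal in $P\smallsetminus Q$.
Then $Q\cup\{a\}$ is open, and $T_a$ is closed in $\sigma^{-1}(Q\cup\{a\})$ with complement $\sigma^{-1}(Q)$.
Since $\E$ respects gluing, $\varphi$ is an equivalence on $\sigma^{-1}(Q\cup\{a\})$.
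This contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion}, in setting (sh) with $X=[0,1]$ for the statements about sheaves, and in setting (hyp) for those about hypersheaves.
For (1), take $P$ to be a point, so that the hypothesis holds trivially.
For (2) and (3), the hypothesis follows from Lemma~\ref{lem:strata} with $T=S\times X$.
The examples in (3) respect gluing by Lemma~\ref{lem:gluing}.
\end{proof}

\subsection{Necessity of the criterion}\label{subsec:converse}

\begin{proposition}\label{prop:converse}
In either setting, $\Cons_P(-;\E)$ is homotopy-invariant if and only if, for every $P$-stratified space $S$, the pullbacks to the strata jointly detect equivalences in $\Cons_P(S;\E)$.
\end{proposition}

\begin{proof}
Sufficiency is Theorem~\ref{thm:criterion}.
For necessity, let $\varphi\colon G\to G'$ be a morphism in $\Cons_P(S;\E)$ that is an equivalence on each stratum.
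Take $X=[0,1]$, let $e_0$ and $e_1$ be the sections of $p$ at $0$ and $1$, and let $j$ be the inclusion of $S\times(0,1]$.
The left adjoint $j_!$ of $j^*$ commutes with all pullbacks, because pushforwards commute with restriction to open sets.
Let $\psi\colon p^*G\to F$ be the pushout of $j_!j^*p^*\varphi$ along the counit $j_!j^*p^*G\to p^*G$.

The map $j_!j^*p^*\varphi$ is an equivalence on each stratum and on $S\times\{0\}$, so the same is true of $\psi$.
Thus $F$ is constructible and $e_0^*\psi$ is an equivalence.
On $S\times\{1\}$ the counit is an equivalence, so $e_1^*\psi\simeq\varphi$.
If $p^*$ is an equivalence on constructible sheaves, then $e_0^*$ and $e_1^*$ are both inverse to it.
Hence $\varphi$ is an equivalence.
\end{proof}

\begin{example}
There is a poset $P$ for which $\Sh(P)$ is not hypercomplete \cite[Example A.13]{Aok}.
Stratify $P$ by the identity map.
The strata are points, so every sheaf is constructible, and every $\infty$-connective morphism is an equivalence on strata.
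Some $\infty$-connective morphism is not an equivalence.
By Proposition~\ref{prop:converse}, the functor $\Cons_P(-;\Spc)$ of setting (sh) is not homotopy-invariant.
\end{example}

\end{document}
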